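\documentclass[12pt]{amsart}
\usepackage{amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\cu}{\square}
\newcommand{\Wh}{W_{\mathrm{hom}}}
\newcommand{\uL}{\underline{L}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Expansion to all orders in random nonlinear elasticity]{Expansion to all orders in stochastic homogenization of nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

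\begin{abstract}
We prove that the homogenized stored energy of a random, geometrically nonlinear elastic composite has a Taylor expansion of every order at the rotations. Its coefficients are the averaged stresses of a hierarchy of linearized correctors. No convexity or upper growth condition is imposed. If the microscopic energy is analytic near the rotations, then the homogenized energy agrees with a smooth, strongly elliptic one up to an error which is stretched exponentially small in the inverse strain. An error of this type is unavoidable in any description based on the small-strain behavior of the constituents: we exhibit two composites with a finite range of dependence whose energies coincide near the rotations, but whose homogenized energies differ by such an amount at arbitrarily small strains. This cannot happen for periodic composites.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
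\tableofcontents

\section{Introduction}

\subsection{Motivation: the effective energy of a random composite}

We consider elastic energies
\begin{equation}\label{e.energy}
\int_D W\left(\tfrac x\varepsilon,\nabla v(x)\right)dx,\qquad v:D\subseteq\R^d\to\R^d,\quad d\geq2,
\end{equation}
where $W(x,F)$ is a stationary random field which is frame indifferent in $F$ and minimal exactly on $SO(d)$. Such a function is never convex. Under standard growth conditions, \eqref{e.energy} nevertheless homogenizes \cite{Br,Mu,MM}, and the effective energy density is
\begin{equation}\label{e.Whom}
\Wh(F)=\lim_{n\to\infty}\E\left[\inf_{\varphi\in H^1_0(\cu_n;\R^d)}\fint_{\cu_n}W(x,F+\nabla\varphi)\,dx\right],
\end{equation}
where $\cu_n:=(-\frac123^n,\frac123^n)^d$.

Formula \eqref{e.Whom} says little about the structure of $\Wh$. The minimizers may buckle on any length scale, and $\Wh$ may lose strong ellipticity \cite{Mu,GMT}. One hopes for a better picture at small strains, which leads to three questions.
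\begin{itemize}
\item Does the composite have elastic constants of third and higher order?
\item Can they be computed from linear cell problems?
\item Is $\Wh$ near $SO(d)$ determined by $W$ near $SO(d)$?
\end{itemize}
We answer the first two questions positively. The answer to the third is negative, although it is positive up to a stretched exponentially small error.

\subsection{Background: small strains and the role of Lipschitz estimates}

M\"uller and Neukamm \cite{MN} proved that the homogenized energy of a periodic composite has a quadratic expansion at the identity, given by homogenized linear elasticity. Gloria and Neukamm \cite{GN} extended this to stationary ergodic media:
\begin{equation}\label{e.GN}
\Wh(I+G)=\overline A_2(G)+o(|G|^2).
\end{equation}

Neukamm and Sch\"affner \cite{NS1,NS2} went much further for periodic composites with some spatial regularity. In a neighborhood of $SO(d)$, the infimum is attained by a corrector with the period of the medium, and $\Wh$ is regular and strongly elliptic. Following \cite{FT,CDKM}, they add a null Lagrangian to $W$ and construct a convex lower bound which matches the sum near the rotations. A Lipschitz estimate then shows that the corrector of the convex problem never leaves the matching region. In particular, the values of $W$ far from $SO(d)$ have no influence. Neukamm, Sch\"affner and Varga \cite{NSV} carried out this program for random laminates, for which a uniform Lipschitz estimate is still available.

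If the medium is random in all directions, there is in general no such estimate. Every finite pattern occurs somewhere, and some patterns amplify the applied strain by an arbitrarily large factor. To our knowledge, \eqref{e.GN} has remained the best description of $\Wh$ in this case, even under a finite range of dependence.

\subsection{Summary of the argument}

Our starting point is an idea of Armstrong, Ferguson and Kuusi \cite{AFK}, developed for scalar, uniformly convex Lagrangians. Differentiating the cell problem in the macroscopic gradient produces a hierarchy of linear equations, each forced by products of the earlier solutions. Energy estimates cannot control these products, but large-scale regularity theory \cite{AS,AKM,GNO} can. The averaged fluxes are then the derivatives of the effective Lagrangian.

In elasticity we have no nonlinear corrector to differentiate. We therefore solve the hierarchy at the stress-free state, and compare its truncated sum directly with the global minimizers. There are three steps.
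\begin{itemize}
\item We bound all moments of the linearized correctors, keeping track of the dependence on their order (Section~\ref{s.corr}). This uses a Calder\'on-Zygmund estimate of the kind found in \cite{AD,GNO,DO,JO}, which we prove with constants that are polynomial in the exponents.
\item The truncated series of stresses is exactly divergence free. We use it as a calibration to bound $\Wh$ from below. The convexity this requires comes from a quadratic variant of the null Lagrangian device of \cite{FT,CDKM,NS1} (Section~\ref{s.null}).
\item A Lipschitz truncation of the series of displacements gives the matching upper bound (Section~\ref{s.exp}).
\end{itemize}
The regions of large strain are never analyzed. They enter only through moments of the linearized correctors.

\subsection{Assumptions and notation}

Fix $d\geq2$, $\Lambda,K\geq1$, $\beta\in(0,1)$ and $s\in(0,d]$, and write $\mathrm{data}:=(d,\Lambda,K,\beta,s)$. Fix also an integer $m\geq2$. Unless we say otherwise, constants $C,c$ depend only on $\mathrm{data}$, and \emph{not on $m$}.

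The random function $W:\R^d\times\R^{d\times d}\to[0,\infty]$ is jointly measurable and is defined on a complete probability space. It satisfies the following conditions.
\begin{enumerate}
\item[(W1)] $W(x,RF)=W(x,F)$ for every $R\in SO(d)$.
\item[(W2)] $W(x,F)\geq\Lambda^{-1}\dist^2(F,SO(d))$.
\item[(W3)] There are symmetric $j$-linear forms $A_j(x)$ with $\|A_j\|_{C^{0,\beta}(\R^d)}\leq K^j$, for $2\leq j\leq m$, such that, whenever $|\xi|\leq K^{-1}$,
\[
\Big|W(x,I+\xi)-\sum_{j=2}^mA_j(x)[\xi,\ldots,\xi]\Big|\leq(K|\xi|)^{m+1}.
\]
\end{enumerate}
We call $W$ \emph{smooth} if (W3) holds for every $m$ with some $K=K(m)$, and \emph{analytic} if $K$ can be taken independent of $m$. The value $+\infty$ is allowed, for instance when $\det F\leq0$.

The tensor of linear elasticity is $\mathbb L\xi:=2A_2[\xi,\cdot]$. For a $\Z^d$-stationary field $f$ we write $\langle f\rangle:=\E\int_{\cu_0}f$. We denote by $\Gamma_G$ the first-order corrected gradient, that is, the stationary gradient field with $\langle\Gamma_G\rangle=G$ and $\nabla\cdot\mathbb L\Gamma_G=0$. We set
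\[
\|f\|_{\uL^2(D)}:=\Big(\fint_D|f|^2\Big)^{1/2},\qquad
\Exc(f,D):=\inf_{G\in\R^{d\times d}}\|f-\Gamma_G\|_{\uL^2(D)}.
\]
The probabilistic assumptions are these.
\begin{enumerate}
\item[(P1)] The law of $W$ is stationary and ergodic under $\Z^d$-translations.
\item[(P2)] There is a stationary field $(\X(y))_{y\in\Z^d}$ with $\X\geq1$ and $\E[\exp((\X(0)/K)^s)]\leq2$ such that, for $R\geq r\geq\X(y)$, every $G$, and every solution of $\nabla\cdot\mathbb L\nabla u=0$ in $B_R(y)$,
\begin{gather*}
K^{-1}|G|\leq\|\Gamma_G\|_{\uL^2(B_r(y))}\leq K|G|,\\
\Exc(\nabla u,B_r(y))\leq K(r/R)^{1/2}\Exc(\nabla u,B_R(y)).
\end{gather*}
\end{enumerate}
Condition (P2) concerns only the linear system, which is uniformly elliptic by Section~\ref{s.null}. It is the large-scale $C^{1,1/2}$ estimate, in the form given for systems in \cite[Theorem 1]{GNO}, with a moment bound on the minimal scale. \emph{It holds for every $s<d$ if $\mathbb L$ has a finite range of dependence}; see \cite[Chapter 3]{AKM} and \cite{GO}, which use scalar notation and arguments valid for systems. Other ensembles are treated in \cite{GNO}.

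We take \eqref{e.Whom} as the definition of $\Wh$. The expectations there are nonincreasing in $n$, and $\Wh$ is frame indifferent. For two of the consequences below we also assume the \emph{standard growth conditions}: for some $p\geq2$,
\begin{gather*}
\Lambda^{-1}|F|^p-\Lambda\leq W(x,F)\leq\Lambda(1+|F|^p),\\
|W(x,F)-W(x,F')|\leq\Lambda(1+|F|+|F'|)^{p-1}|F-F'|.
\end{gather*}
In that case $\Wh$ is quasiconvex and is the density of the $\Gamma$-limit of \eqref{e.energy} \cite{MM}.

\subsection{Statement of the main results}

Given $G\in\R^{d\times d}$, set $H_1:=\Gamma_G$ and $\mathbf F_1:=0$. For $2\leq k\leq m-1$ define
\begin{equation}\label{e.Fk}
\mathbf F_k:=\sum_{j=2}^k(j+1)\sum_{\substack{k_1+\cdots+k_j=k\\k_1,\ldots,k_j\geq1}}A_{j+1}[H_{k_1},\ldots,H_{k_j},\cdot\,],
\end{equation}
and let the \emph{linearized corrector} $H_k$ be the stationary gradient field satisfying
\begin{equation}\label{e.Hk}
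\nabla\cdot(\mathbb LH_k+\mathbf F_k)=0,\qquad\langle H_k\rangle=0.
\end{equation}
These problems are well posed by Proposition~\ref{p.corr}. For $2\leq l\leq m$ we define a homogeneous polynomial of degree $l$ by
\[
\overline A_l(G):=\frac1l\,\langle\mathbb LH_{l-1}+\mathbf F_{l-1}\rangle\cdot G.
\]
It depends only on the law of $(A_2,\ldots,A_l)$.

\begin{theorem}[Expansion of $\Wh$]\label{t.main}
Assume \textup{(W1)--(W3)} and \textup{(P1)--(P2)}, and let $\gamma:=1+d/s$. There is $C(\mathrm{data})<\infty$ such that $|\overline A_l(G)|\leq(Cl^\gamma|G|)^l$ and, for $|G|\leq1/C$,
\begin{equation}\label{e.main}
\Big|\Wh(I+G)-\sum_{l=2}^m\overline A_l(G)\Big|\leq(Cm^\gamma|G|)^{m+1}.
\end{equation}
Moreover, if $Cm^\gamma|G|\leq1$, then for every $n$ and every random $\varphi\in H^1_0(\cu_n;\R^d)$,
\begin{multline}\label{e.stab}
\E\fint_{\cu_n}\Big|G+\nabla\varphi-\sum_{k=1}^{m-1}H_k\Big|^2\\
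\leq C\Big(\E\fint_{\cu_n}W(x,I+G+\nabla\varphi)-\Wh(I+G)\Big)+(Cm^\gamma|G|)^{m+1}.
\end{multline}
\end{theorem}

Thus $\Wh$ has an expansion of whatever order $W$ has, and the linearized correctors describe all almost minimizers. Under a finite range of dependence, any $\gamma>2$ is admissible. The competitors in the proof are injective and orientation preserving, so imposing these constraints in \eqref{e.Whom} would not change \eqref{e.main}.

Optimizing in $m$ gives the counterpart of the periodic theorem of \cite{NS1}.

\begin{corollary}[Smoothness up to an exponentially small error]\label{c.smooth}
Suppose in addition that $W$ is analytic. On a neighborhood of $SO(d)$ there is a $C^\infty$, frame indifferent, strongly elliptic function $W_*$, determined by $\mathrm{data}$ and the law of $(A_j)_{j\geq2}$, such that
\begin{equation}\label{e.expsmall}
|\Wh(F)-W_*(F)|\leq C\exp\big(-c\dist(F,SO(d))^{-1/\gamma}\big).
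\end{equation}
Under the standard growth conditions, $|D\Wh(F)-DW_*(F)|$ satisfies a bound of the same form wherever $\Wh$ is differentiable.
\end{corollary}

The next statement applies to every limit of almost minimizers of the heterogeneous boundary value problem.

\begin{corollary}[Expansion of global minimizers]\label{c.bvp}
Suppose that $W$ is smooth and satisfies the standard growth conditions, in addition to the hypotheses of Theorem~\ref{t.main}. Let $D$ be a smooth bounded domain and $f,g\in C^\infty(\overline D;\R^d)$. There are $u_1,u_2,\ldots\in C^\infty(\overline D;\R^d)$, solving linear Dirichlet problems with the coefficients $\overline A_l$, with the following property. For each $n\geq1$ there is $C_n<\infty$ such that, for small $\lambda>0$, every minimizer of $\int_D(\Wh(\nabla v)-\lambda f\cdot v)$ with $v=x+\lambda g$ on $\partial D$ satisfies
\[
\Big\|v-x-\sum_{k=1}^n\lambda^ku_k\Big\|_{H^1(D)}\leq C_n\lambda^{n+1}.
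\]
\end{corollary}

Finally, the error in \eqref{e.expsmall} cannot be removed, and it has the right form up to the value of the exponent.

\begin{theorem}[Large strains are felt at every load]\label{t.sharp}
Let $d=2$. There are two energies $W^0,W^1$ with a finite range of dependence, which are $C^\infty$ in $(x,F)$ and satisfy all the hypotheses of Corollary~\ref{c.smooth}, and constants $\delta>0$ and $b<\infty$, such that $W^0(x,F)=W^1(x,F)$ whenever $\dist(F,SO(2))\leq\delta$, while for all small $\lambda>0$,
\[
\Wh^1(I+\lambda e_1\otimes e_1)-\Wh^0(I+\lambda e_1\otimes e_1)\geq\exp(-\lambda^{-b}).
\]
\end{theorem}

The two homogenized energies have the same Taylor series, so at least one of them is not real analytic at the identity. We do not determine the optimal exponent in \eqref{e.expsmall}. Nor do we decide whether $\Wh$ itself is $C^2$ on a full neighborhood of $SO(d)$.

\section{A null Lagrangian and the calibration inequality}\label{s.null}

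Let $N(\xi):=\frac12((\tr\xi)^2-\tr(\xi^2))$ be the sum of the principal $2\times2$ minors of $\xi$. It vanishes on matrices of rank one, and $DN(\nabla u)=(\nabla\cdot u)I-\nabla u^T$ is divergence free. Consequently $\int_DN(\nabla u)$ depends only on the boundary values of $u\in H^1(D;\R^d)$.

\begin{lemma}\label{l.null}
There are $\mu,\kappa\in(0,1]$, depending only on $(d,\Lambda)$, such that
\[
U(x,\xi):=W(x,I+\xi)+\mu N(\xi)\geq\kappa|\xi|^2\qquad\text{for all }\xi\in\R^{d\times d}.
\]
\end{lemma}

\begin{proof}
Let $R\in SO(d)$ and $B:=R-I$. The eigenvalues of $B$ are pairs $z_i,\bar z_i$, where $z_i=e^{\mathrm i\theta_i}-1$, and possibly zeros. Since $\operatorname{Re}z_i\leq0$ and $B$ is normal,
\[
N(B)=\sum_i|z_i|^2+4\sum_{i<j}\operatorname{Re}z_i\operatorname{Re}z_j\geq\tfrac12|B|^2.
\]
Write $\xi=B+E$ with $|E|=\dist(I+\xi,SO(d))$. By Young's inequality, $N(\xi)\geq\frac14|B|^2-C(d)|E|^2$. Now use (W2) and take $\mu$ small.
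\end{proof}

We set
\[
P(x,\xi):=\sum_{j=2}^mA_j(x)[\xi,\ldots,\xi]+\mu N(\xi),\qquad\a(x):=D^2P(x,0).
\]
Lemma~\ref{l.null} and (W3) give $\a\xi\cdot\xi\geq2\kappa|\xi|^2$. Since $\a=\mathbb L+\mu D^2N$, we may replace $\mathbb L$ by $\a$ in \eqref{e.Hk} and in (P2) without changing the equations.

\begin{lemma}[Calibration inequality]\label{l.cal}
There is $\delta_0(\mathrm{data})\in(0,\frac1{4K}]$ such that, for $|\eta|\leq\delta_0$ and every $\xi\in\R^{d\times d}$,
\[
U(x,\xi)\geq P(x,\eta)+DP(x,\eta)\cdot(\xi-\eta)+\frac\kappa4|\xi-\eta|^2-(2K|\eta|)^{m+1}.
\]
\end{lemma}

\begin{proof}
For $|\xi|\leq1/(2K)$ we have $|D^2P(x,\xi)-\a(x)|\leq C|\xi|$, uniformly in $m$. Choose $\rho\leq1/(4K)$ such that $D^2P\geq\kappa$ on $\{|\xi|\leq\rho\}$ and $16K^3\rho\leq\kappa/4$. Let $\delta_0\leq\rho/3$.

If $|\xi|\leq\rho$, then by (W3),
\[
U(x,\xi)\geq P(x,\eta)+DP(x,\eta)\cdot(\xi-\eta)+\frac\kappa2|\xi-\eta|^2-(K|\xi|)^{m+1}.
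\]
The last term is handled by
\[
(K|\xi|)^{m+1}\leq(2K|\eta|)^{m+1}+(2K|\xi-\eta|)^{m+1}\leq(2K|\eta|)^{m+1}+16K^3\rho|\xi-\eta|^2.
\]
If $|\xi|>\rho$, then $|\xi-\eta|^2\leq2|\xi|^2$. For small $\delta_0$ we also have
\[
|P(x,\eta)|+|DP(x,\eta)||\xi-\eta|\leq C\delta_0|\xi|\leq\frac\kappa2|\xi|^2,
\]
and Lemma~\ref{l.null} gives the claim.
\end{proof}

\section{Regularity estimates for the linearized correctors}\label{s.corr}

We use three standard facts about square integrable stationary fields \cite[Chapter 7]{JKO}.
\begin{itemize}
\item For each such field $f$, there is a unique stationary gradient field $H$ with $\langle H\rangle=0$ and $\nabla\cdot(\a H+f)=0$. It satisfies $\langle|H|^2\rangle\leq C\langle|f|^2\rangle$.
\item If $S$ is divergence free and $H$ is a gradient, then $\langle S\cdot H\rangle=\langle S\rangle\cdot\langle H\rangle$.
\item If $\nabla\psi$ is stationary with mean zero, then $3^{-n}\|\psi-(\psi)_{\cu_n}\|_{\uL^2(\cu_n)}\to0$ almost surely, where $(\psi)_{\cu_n}$ is the average over $\cu_n$.
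\end{itemize}
We measure stationary fields by
\[
\tn f_p:=\E\Big[\|f\|_{C^{0,\beta}([-1,1]^d)}^p\Big]^{1/p}.
\]
The H\"older norm is submultiplicative, so these norms obey H\"older's inequality.

\subsection{A Calder\'on-Zygmund estimate with polynomial constants}

\begin{proposition}\label{p.CZ}
Let $r\in[4,\infty)$, $q\in[4,\infty)$ and $\frac1p=\frac1r+\frac1q$. If $f$ is stationary, and $H$ is the stationary gradient field of mean zero solving $\nabla\cdot(\a H+f)=0$, then
\[
\tn H_p\leq Crq^{d/(2s)}\tn f_r.
\]
\end{proposition}

\begin{proof}
Set $M(x):=\sup_{\rho\geq1}\|f\|_{\uL^2(B_\rho(x))}$. The maximal ergodic theorem in $L^{r/2}$ gives $\langle M^r\rangle^{1/r}\leq C\tn f_r$, with $C$ independent of $r\geq4$.

\emph{Step 1.} We bound the excess on large cubes. Fix $y\in\Z^d$ and write $e(R):=\Exc(H,B_R(y))$. Compare a potential of $H$ with the solution of the homogeneous system having the same boundary values on $\partial B_R(y)$. With $\theta:=(2K)^{-2}$, (P2) and the energy estimate give
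\[
e(\theta R)\leq\tfrac12e(R)+C\|f\|_{\uL^2(B_R(y))}\qquad\text{if }\theta R\geq\X(y).
\]
By the ergodic theorem, $e(R)$ stays bounded as $R\to\infty$. Iterating, we find that
\[
e(R)\leq C\sup_{\rho\geq R}\|f\|_{\uL^2(B_\rho(y))}\qquad\text{for }R\geq\X(y).
\]

Call a triadic cube $\cu=y+\cu_j$, with $y\in3^j\Z^d$, \emph{good} if $\X(y)\leq3^j/2$. A good cube satisfies
\begin{equation}\label{e.good}
\Exc(H,\cu)\leq C\inf_\cu M,\qquad c|G|\leq\|\Gamma_G\|_{\uL^2(\cu)}\leq C|G|.
\end{equation}
Let $G_\cu$ attain $\Exc(H,\cu)$. By the triangle inequality, for every good cube $\cu$ and every $G$,
\begin{equation}\label{e.slopes}
|G_\cu-G|\leq C\|H-\Gamma_G\|_{\uL^2(\cu)}.
\end{equation}

\emph{Step 2.} We estimate the slopes $G_\cu$. Take $n$ so large that $\cu_n$ is good. Call a triadic subcube of $\cu_n$ \emph{admissible} if it and all its ancestors in $\cu_n$ are good. For $x\in\cu_n$, let $G^*(x)$ be the maximum of $|G_\cu|$ over the admissible cubes containing $x$. This function is bounded.

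For $t\geq|G_{\cu_n}|$, the set $\{G^*>t\}$ is the disjoint union of the maximal admissible cubes $\cu$ with $|G_\cu|>t$. The parent $\cu^+$ of such a cube satisfies $|G_{\cu^+}|\leq t$. If $x\in\cu$ and $G^*(x)>(1+\frac1r)t$, then by \eqref{e.slopes} the point $x$ lies in a triadic cube $\cu'\subseteq\cu$ with
\[
\|H-\Gamma_{G_{\cu^+}}\|_{\uL^2(\cu')}\geq ct/r.
\]
Summing over the maximal such $\cu'$ and using \eqref{e.good} for $\cu^+$, we get
\[
\big|\cu\cap\{G^*>(1+\tfrac1r)t\}\big|\leq Cr^2t^{-2}|\cu|\inf_\cu M^2.
\]
Hence, for a small $c_1>0$,
\[
\big|\{G^*>(1+\tfrac1r)t\}\big|\leq\tfrac16\big|\{G^*>t\}\big|+\big|\cu_n\cap\{M>c_1t/r\}\big|.
\]
We integrate against $rt^{r-1}dt$, bounding the left side by $|\cu_n|$ when $t<|G_{\cu_n}|$. Since $(1+\frac1r)^{-r}\geq\frac13$, the first term on the right can be absorbed:
\[
\Big(\fint_{\cu_n}(G^*)^r\Big)^{1/r}\leq Cr\Big(\fint_{\cu_n}M^r\Big)^{1/r}+C|G_{\cu_n}|.
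\]
By \eqref{e.slopes}, $|G_{\cu_n}|\leq C\|H\|_{\uL^2(\cu_n)}$. The ergodic theorem therefore bounds the limit superior of the right side by $Cr\tn f_r$.

\emph{Step 3.} We pass to the unit scale. For $z\in\Z^d$, let $\Y(z)$ be the smallest power of three such that $\X(y)\leq\ell/2$ for every power of three $\ell\geq\Y(z)$ and every $y\in\Z^d$ with $|y-z|_\infty\leq\ell$. This field is stationary, and a union bound gives
\[
\E\big[\Y(0)^{qd/2}\big]^{1/q}\leq Cq^{d/(2s)}.
\]
If $z\in\cu_n$ and $\Y(z)\leq3^n$, then the triadic cube of side $\Y(z)$ containing $z$ is admissible. By \eqref{e.good},
\[
Y(z):=\Y(z)^{-d/2}\|H\|_{L^2(z+\cu_0)}\leq C\inf_{z+\cu_0}(G^*+M).
\]
Average $Y(z)^r\mathbf 1_{\{\Y(z)\leq\ell\}}$ over $z\in\Z^d\cap\cu_n$, and send first $n$ and then $\ell$ to infinity. Step~2 and the ergodic theorem yield $\E[Y(0)^r]^{1/r}\leq Cr\tn f_r$. By H\"older's inequality,
\[
\E\big[\|H\|_{L^2(\cu_0)}^p\big]^{1/p}\leq Crq^{d/(2s)}\tn f_r.
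\]
The Schauder estimate \eqref{e.schauder} and stationarity finish the proof.
\end{proof}

\subsection{Moments of the linearized correctors}

\begin{proposition}\label{p.corr}
The fields $H_1,\ldots,H_{m-1}$ are well defined, and
\[
Z(x):=\max_{1\leq k\leq m-1}|H_k(x)|^{1/k}\qquad\text{satisfies}\qquad\langle Z^{2m}\rangle^{1/(2m)}\leq Cm^\gamma|G|.
\]
\end{proposition}

\begin{proof}
Set $q:=8m$, $p_k:=q/(2k-1)$ and $n_k:=\tn{H_k}_{p_k}$. By (P2), $\|H_1\|_{L^2(\cu_0)}\leq C\X(0)^{d/2}|G|$. Thus \eqref{e.schauder} gives
\[
n_1\leq Cq^{d/(2s)}|G|.
\]

Let $2\leq k\leq m-1$ and $r_k:=q/(2k-2)\in[4,q]$. For each term of \eqref{e.Fk} we have $\sum_i1/p_{k_i}=(2k-j)/q\leq1/r_k$. Hence $\tn{\mathbf F_k}_{r_k}$ is finite if $n_1,\ldots,n_{k-1}$ are, and then $H_k$ exists. Since $1/p_k=1/r_k+1/q$, Proposition~\ref{p.CZ} gives
\[
n_k\leq\sum_{j=2}^kB^{j-1}\sum_{k_1+\cdots+k_j=k}n_{k_1}\cdots n_{k_j},\qquad B:=Cq^{1+d/(2s)}.
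\]
By induction, $n_k\leq c_kB^{k-1}n_1^k$, where $c_1=1$ and $(c_k)$ solves the same recursion with equality and $B=1$.

The partial sums $y_k:=\sum_{i\leq k}c_i6^{-i}$ satisfy $y_{k+1}\leq\frac16+y_k^2/(1-y_k)$ as long as $y_k<1$. It follows that $y_k\leq\frac14$ for all $k$, so $c_k\leq6^k$. We conclude that $n_k\leq(Cm^\gamma|G|)^k$. Finally, $2m/k\leq p_k$, and therefore
\[
\langle Z^{2m}\rangle\leq\sum_{k=1}^{m-1}n_k^{2m/k}\leq m(Cm^\gamma|G|)^{2m}.\qedhere
\]
\end{proof}

\section{Expansion of the effective energy}\label{s.exp}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $H(t):=\sum_{k=1}^{m-1}t^kH_k$, and define stationary fields $p_l$ and $S_l$ by the polynomial identities
\[
P(x,H(t))=\sum_{l\geq2}t^lp_l,\qquad DP(x,H(t))=\sum_{l\geq1}t^lS_l.
\]
An integer $l$ has at most $2^l$ compositions, so there is $C_0(\mathrm{data})$ with
\begin{equation}\label{e.major}
|p_l|+|S_l|\leq(C_0Z)^l.
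\end{equation}
For $l\leq m-1$ we have $S_l=\a H_l+\mathbf F_l$, which is divergence free. We write
\[
H:=H(1),\qquad S:=\sum_{l=1}^{m-1}S_l,\qquad\mathsf p:=\sum_{l=2}^mp_l.
\]

\emph{Step 1.} We identify the coefficients. Differentiating $P(x,H(t))$ in $t$ gives
\[
lp_l=\sum_{k=1}^{l-1}kS_{l-k}\cdot H_k\qquad\text{for }l\leq m.
\]
On taking averages, only the term $k=1$ survives, so $l\langle p_l\rangle=\langle S_{l-1}\rangle\cdot G$. Thus $\langle p_2\rangle=\overline A_2(G)+\mu N(G)$, and $\langle p_l\rangle=\overline A_l(G)$ for $3\leq l\leq m$. In particular,
\begin{equation}\label{e.meanp}
\langle\mathsf p\rangle=\sum_{l=2}^m\overline A_l(G)+\mu N(G).
\end{equation}
The bound on $\overline A_l$ follows from \eqref{e.major} and Proposition~\ref{p.corr}, applied with $m=l$.

\emph{Step 2.} We prove pointwise bounds. Let $C_d\geq1$ be the constant in Lemma~\ref{l.trunc}, and set
\[
\tau:=\frac{\delta_0}{2C_d},\qquad z_0:=\min\Big\{\frac\tau4,\frac1{2C_0}\Big\}.
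\]
Assume that $|G|\leq\tau/2$. By (W3), there is $C_1(\mathrm{data})$ with $U(x,\xi)\leq C_1$ for $|\xi|\leq\delta_0$. For a large constant $C_2(\mathrm{data})$, define
\[
\mathcal R:=(C_2Z)^{m+1}+(C_2Z)^{2m}.
\]
We claim that, for all $x$ and $\xi$,
\begin{equation}\label{e.lower}
U(x,\xi)\geq\mathsf p+S\cdot(\xi-H)+\frac\kappa8|\xi-H|^2-\mathcal R,
\end{equation}
and that
\begin{equation}\label{e.upper}
\begin{cases}
0\leq U(x,H)\leq\mathsf p+\mathcal R\ \text{ and }\ |H-G|\leq\tau&\text{if }Z\leq z_0,\\
C_1\leq\mathsf p+\mathcal R\ \text{ and }\ |H-G|^2\leq\mathcal R&\text{if }Z>z_0.
\end{cases}
\end{equation}

If $Z\leq z_0$, then $|H|\leq2Z\leq\tau/2$. Summing the tails in \eqref{e.major}, we get
\[
|P(x,H)-\mathsf p|\leq2(C_0Z)^{m+1},\qquad|DP(x,H)-S|\leq2(C_0Z)^m.
\]
Both claims now follow from (W3), Lemma~\ref{l.cal} with $\eta=H$, and Young's inequality.

If $Z>z_0$, then $1+|H|+|S|+|\mathsf p|\leq(CZ)^m$. This gives \eqref{e.upper} for large $C_2$. It also gives \eqref{e.lower}, because
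\[
U(x,\xi)\geq\frac\kappa2|\xi-H|^2-\kappa|H|^2,\qquad S\cdot(\xi-H)\leq\frac\kappa4|\xi-H|^2+\frac1\kappa|S|^2.
\]

\emph{Step 3.} We prove the lower bound. Let $\varphi\in H^1_0(\cu_n;\R^d)$, and average \eqref{e.lower} over $\cu_n$ with $\xi=G+\nabla\varphi$. We have $\int_{\cu_n}S\cdot\nabla\varphi=0$ and $\fint_{\cu_n}N(G+\nabla\varphi)=N(G)$. Therefore
\begin{multline}\label{e.lower2}
\fint_{\cu_n}W(x,I+G+\nabla\varphi)\\
\geq\fint_{\cu_n}\big(\mathsf p-\mu N(G)+S\cdot(G-H)-\mathcal R\big)+\frac\kappa8\fint_{\cu_n}|G+\nabla\varphi-H|^2.
\end{multline}
Since $\langle S\cdot(G-H)\rangle=0$, we deduce from \eqref{e.meanp} that
\[
\Wh(I+G)\geq\sum_{l=2}^m\overline A_l(G)-\langle\mathcal R\rangle.
\]

\emph{Step 4.} We prove the upper bound. Write $H=G+\nabla\psi$. Fix $\theta\in(0,\frac14)$ and cutoff functions $\zeta_n\in C_c^\infty(\cu_n;[0,1])$ with $\zeta_n=1$ on $(1-\theta)\cu_n$ and $|\nabla\zeta_n|\leq C3^{-n}/\theta$. Apply Lemma~\ref{l.trunc}, at level $\tau$, to $w_n:=\zeta_n(\psi-(\psi)_{\cu_n})$. We obtain $v_n\in W_0^{1,\infty}(\cu_n;\R^d)$ with $|G+\nabla v_n|\leq\delta_0$. By \eqref{e.upper},
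\[
U(x,G+\nabla v_n)\leq\mathsf p+\mathcal R+C_1\mathbf 1_{\{\nabla v_n\neq H-G\}}.
\]
Lemma~\ref{l.trunc}, the sublinearity of $\psi$ and the ergodic theorem give, almost surely,
\[
\limsup_{n\to\infty}\fint_{\cu_n}\mathbf 1_{\{\nabla v_n\neq H-G\}}\leq C\theta\big(1+\langle|H-G|^2\rangle\big)+C\big\langle|H-G|^2\mathbf 1_{\{|H-G|>\tau\}}\big\rangle.
\]
The last term is at most $C\langle\mathcal R\rangle$ by \eqref{e.upper}. The infimum in \eqref{e.Whom} is bounded by a constant, as we see by taking $\varphi=0$. We may therefore apply Fatou's lemma and then send $\theta\to0$, to obtain
\[
\Wh(I+G)\leq\sum_{l=2}^m\overline A_l(G)+C\langle\mathcal R\rangle.
\]

\emph{Step 5.} Conclusion. By Proposition~\ref{p.corr}, $\langle\mathcal R\rangle\leq X^{m+1}+X^{2m}$, where $X:=Cm^\gamma|G|$. If $X\leq1$, then Steps~3 and~4 give \eqref{e.main}. The expectation of \eqref{e.lower2}, combined with Step~4, gives \eqref{e.stab}. If $X>1$, then Step~1 bounds the left side of \eqref{e.main} by $C+m(CX)^m$, and \eqref{e.main} follows after enlarging $C$.
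\end{proof}

\section{Smooth approximation and boundary value problems}

\begin{proof}[Proof of Corollary~\ref{c.smooth}]
Let $C$ be the constant in Theorem~\ref{t.main} and $C':=2eC$. Take a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and define
\[
\widetilde W(G):=\sum_{l\geq2}\overline A_l(G)\,\chi(C'l^\gamma|G|).
\]
The $l$th term is bounded by $e^{-l}$. On a Euclidean space, a homogeneous polynomial has the same norm as its symmetric multilinear form. Hence the $j$th derivative of the $l$th term is bounded by $C_jl^{j(\gamma+1)}e^{-l}$, and $\widetilde W$ is smooth.

For small $G\neq0$, choose $m:=\lfloor(C'|G|)^{-1/\gamma}\rfloor$. The cutoffs with $l\leq m$ equal one, so \eqref{e.main} gives $|\Wh(I+G)-\widetilde W(G)|\leq Ce^{-m}$. Set
\[
W_*(F):=\widetilde W\big(\sqrt{F^TF}-I\big).
\]
Frame indifference of $\Wh$ and the polar decomposition give \eqref{e.expsmall}.

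By Lemma~\ref{l.null} and Jensen's inequality,
\begin{equation}\label{e.Ubar}
\overline U(G):=\Wh(I+G)+\mu N(G)\geq\kappa|G|^2\qquad\text{for all }G.
\end{equation}
It follows that $\overline A_2(G)\geq\kappa|G|^2$ for $G$ of rank one. By \eqref{e.expsmall}, $\overline A_2$ is also the quadratic part of $W_*$ at $I$. Thus $W_*$ is strongly elliptic near $SO(d)$.

Under the standard growth conditions, $\Wh$ is convex in each matrix entry. Each partial derivative therefore lies between the backward and forward difference quotients of any step $t>0$. Let $\omega$ be the supremum of $|\Wh-W_*|$ over the ball of center $F$ and radius $\dist(F,SO(d))$. For $t\leq\dist(F,SO(d))$ we get $|D\Wh(F)-DW_*(F)|\leq C(t+\omega/t)$. Choose $t$ to be the square root of the bound on $\omega$ given by \eqref{e.expsmall}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.bvp}]
Constants may now depend on $n$, $D$, $f$ and $g$. Take $m:=2n+1$ and $\overline P:=\sum_{l=2}^m\overline A_l+\mu N$. By \eqref{e.Ubar} and \eqref{e.main}, Lemma~\ref{l.cal} applies to the pair $(\overline U,\overline P)$.

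Define $u_1,\ldots,u_n$ recursively, so that $u:=\sum_{k\leq n}\lambda^ku_k$ equals $\lambda g$ on $\partial D$ and solves $-\nabla\cdot D\overline P(\nabla u)=\lambda f$ up to order $\lambda^n$. Each step is a Dirichlet problem for the constant elliptic tensor $D^2\overline P(0)$. Its solution is smooth and does not depend on $n$. We then have
\[
|D\overline P(\nabla u)-\overline S|\leq C\lambda^{n+1},\qquad-\nabla\cdot\overline S=\lambda f,
\]
where $\overline S$ collects the terms of order at most $n$.

Let $v=x+w$ be a minimizer. Since $w-u\in H^1_0(D;\R^d)$ and $N$ is a null Lagrangian,
\begin{align*}
0&\geq\int_D\big(\overline U(\nabla w)-\overline U(\nabla u)-\overline S\cdot\nabla(w-u)\big)\\
&\geq\frac\kappa4\|\nabla(w-u)\|_{L^2(D)}^2-C\lambda^{n+1}\|\nabla(w-u)\|_{L^2(D)}-C\lambda^{2n+2}.
\end{align*}
The claim follows from the inequalities of Young and Poincar\'e.
\end{proof}

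\section{Strain concentration and sharpness of the remainder}

We prove Theorem~\ref{t.sharp}. The strain will be amplified by a nested sequence of layers with alternating normals, a finite version of the staircase laminates used in \cite{Fa}. In this section $d=2$, and constants $C,c$ are universal unless we indicate otherwise.

\subsection{The two materials}

Let $F=F^++F^-$ be the orthogonal decomposition into conformal and anticonformal parts. Then
\[
\det F=\tfrac12\big(|F^+|^2-|F^-|^2\big),\qquad\dist^2(F,SO(2))=|F^-|^2+\big(|F^+|-\sqrt2\big)^2.
\]
Define $h$ by requiring that $h(\sqrt2)=0$ and that $h'$ be a mollification, at a small fixed scale, of $t\mapsto\max\{-t/8,\,2(t-\sqrt2)\}$. Set
\[
W_0(F):=|F^-|^2+h(|F^+|).
\]
This function is smooth and frame indifferent, and it has bounded second derivatives. It is comparable to $\dist^2(F,SO(2))$, and equal to it near $SO(2)$.

Let $\theta\in(0,\frac14)$ be a small constant to be chosen. Let $(\eta_z)_{z\in\Z^2}$ be independent, with $\P[\eta_z=1]=\theta$ and $\P[\eta_z=0]=1-\theta$. Let $k$ be the convolution of $1-\frac12\sum_z\eta_z\mathbf 1_{z+\cu_0}$ with a smooth probability density supported in $B_{1/4}$. We define
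\[
W^0(x,F):=k(x)W_0(F),\qquad W^1(x,F):=W^0(x,F)+\vartheta\big(\delta^{-1}\dist(F,SO(2))\big).
\]
Here $\vartheta$ is smooth and nondecreasing, with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$, and $\delta\in(0,\frac12)$ will be chosen below. Both energies satisfy the hypotheses of Corollary~\ref{c.smooth}, including the standard growth conditions with $p=2$.

Since $h''\geq-\frac18$, $h'(t)\geq-t/8$ and $\frac12\leq k\leq1$, the function
\[
V(x,\xi):=W^0(x,I+\xi)+\tfrac12\det\xi
\]
is uniformly convex in $\xi$, with bounded second derivatives. Its Hessian at zero is $\a_{k(x)}$, where $\a_k\xi:=2k\sym\xi+\frac12\operatorname{cof}\xi$, and
\begin{equation}\label{e.nonlin}
|DV(x,\xi)-\a_{k(x)}\xi|\leq C\min\{|\xi|,|\xi|^2\}.
\end{equation}

Let $G_0:=\lambda e_1\otimes e_1$, and let $u$ minimize $\int_{\cu_n}V(x,\nabla u)$ subject to $u=G_0x$ on $\partial\cu_n$. Set
\[
\mathcal B:=\{x\in\cu_n:\dist(I+\nabla u(x),SO(2))\geq3\delta\}.
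\]
Let $w$ be any competitor. At each point of $\mathcal B$, either $|\nabla w-\nabla u|\geq\delta$, or $(W^1-W^0)(x,I+\nabla w)=1$. The uniform convexity of $V$ therefore gives
\begin{equation}\label{e.gap}
\Wh^1(I+G_0)-\Wh^0(I+G_0)\geq c\delta^2\liminf_{n\to\infty}\frac{\E|\mathcal B|}{|\cu_n|}.
\end{equation}

\subsection{An amplifying pattern}

Given an even integer $J$ and $r_*\geq\theta^{-1}$, put $r_j:=r_*\theta^{j-J}$ and $Q_j:=(-r_j,r_j)^2$. For even $j$ let $(i_j,k_j):=(1,1)$, and for odd $j$ let $(i_j,k_j):=(2,\frac12)$. Define the strips
\[
\Sigma_j:=Q_j\cap\{|x_{i_j}|<r_{j+1}\}.
\]
The \emph{pattern} $k^*$ is obtained by starting from the constant $1$ and, successively for $j=0,\ldots,J$, resetting its value on $\Sigma_j$ to $k_{j+1}$.

We say that $k$ \emph{realizes the pattern} if, for all $z\in\Z^2$ within distance $2$ of $Q_0$, we have $\eta_z=1$ exactly when $k^*(z)=\frac12$. In that case $|Q_j\cap\{k\neq k^*\}|\leq Cr_j$ for $0\leq j\leq J$.

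Let $T_j$ be the invertible linear map that transmits a constant gradient into $\Sigma_j$. That is, $\xi':=T_j\xi$ has the same tangential column as $\xi$, and
\[
k_{j+1}(\sym\xi')e_{i_j}=k_j(\sym\xi)e_{i_j}.
\]
The traction of the cofactor term depends only on the tangential column, so $\a_{k_{j+1}}\xi'$ and $\a_{k_j}\xi$ have the same traction.

\begin{lemma}\label{l.step}
There is a universal constant $C_3$ and, for each $\theta$, there are $\delta_1(\theta)\in(0,1)$ and $r_*(\theta)$ with the following property. Suppose that $k$ realizes the pattern, $j<J$, and $\nabla\cdot DV(x,\nabla u)=0$ in $Q_j$. Suppose also that
\[
|G_j|\leq\delta_1,\qquad\|\nabla u-G_j\|_{\uL^2(Q_j)}\leq\iota|G_j|,\qquad\iota\leq1.
\]
Then there is a matrix $G_{j+1}$ such that
\begin{gather*}
|G_{j+1}-T_jG_j|\leq C_3(\iota+\sqrt\theta)|G_j|,\\
\|\nabla u-G_{j+1}\|_{\uL^2(Q_{j+1})}\leq C_3\sqrt\theta\,|G_j|.
\end{gather*}
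\end{lemma}

\begin{proof}
Rescale so that $Q_j=(-1,1)^2$, and write $Q':=\frac12Q_j$. Let $\mathbf e:=DV(x,\nabla u)-\a_{k^*}\nabla u$. By \eqref{e.nonlin}, the Meyers estimate \eqref{e.meyers} and H\"older's inequality, there is a universal $\epsilon>0$ such that
\[
\|\mathbf e\|_{L^2(Q')}\leq C\big(|G_j|^\epsilon+r_*^{-\epsilon}\big)|G_j|.
\]
We choose $\delta_1$ and $r_*$ so that this is at most $\theta^2|G_j|$.

Let $\mathbf b$ equal $\a_{k_{j+1}}$ on $\Sigma_j$ and $\a_{k_j}$ on $Q_j\setminus\Sigma_j$. It differs from $\a_{k^*}$ only on $\Sigma_{j+1}$, which has area $4\theta^3$. Let $v$ solve $\nabla\cdot\mathbf b\nabla v=0$ in $Q'$, with $v=u$ on $\partial Q'$. By Lemma~\ref{l.lam}, $\nabla v$ is bounded by $C|G_j|$ on $Q_{j+1}$, and has Lipschitz constant at most $C|G_j|$ there. Since
\[
\nabla\cdot\a_{k^*}\nabla(u-v)=\nabla\cdot\big((\mathbf b-\a_{k^*})\nabla v-\mathbf e\big),
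\]
we obtain $\|\nabla u-\nabla v\|_{L^2(Q')}\leq C\theta^{3/2}|G_j|$. As $|Q_{j+1}|=4\theta^2$, the second estimate follows with $G_{j+1}:=\nabla v(0)$.

Let $v_0$ be the piecewise affine solution of the system for $\mathbf b$, with gradient $T_jG_j$ in $\Sigma_j$ and $G_j$ outside it. Then
\[
\|\nabla v-\nabla v_0\|_{L^2(Q')}\leq C(\iota+\sqrt\theta)|G_j|.
\]
Lemma~\ref{l.lam}, applied to $v-v_0$, gives the first estimate.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
\emph{Step 1.} We insert the pattern into a typical realization. The map $x\mapsto G_0x$ is the minimizer when $k\equiv1$, so the energy estimate gives
\[
\E\fint_{\cu_n}|\nabla u-G_0|^2\leq C\theta\lambda^2.
\]
Let $y\in\Z^2$ with $y+3Q_0\subseteq\cu_n$. Overwrite the variables $\eta_z$ near $y+Q_0$ so that the new coefficient $k^y$ realizes the pattern centered at $y$. Let $u^y$ be the corresponding minimizer. Since $|DW_0(I+\xi)|\leq C|\xi|$, the energy estimate gives
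\[
\int_{\cu_n}|\nabla u^y-\nabla u|^2\leq C\int_{y+2Q_0}|\nabla u-G_0|^2+C\lambda^2|\{k\neq k^y\}|.
\]
Moreover, $\E|\{k\neq k^y\}|\leq C\theta r_0^2$. We average over $y$ and apply Chebyshev's inequality. For large $n$ we find a universal $C_4$ such that
\begin{equation}\label{e.start}
\|\nabla u^y-G_0\|_{\uL^2(y+Q_0)}\leq C_4\sqrt\theta\,\lambda
\end{equation}
holds with a probability whose average over $y$ is at least $\frac12$.

\emph{Step 2.} We show that \eqref{e.start} forces a large strain. Take $\iota:=C_5\sqrt\theta$, where $C_5\geq C_4$ is a large universal constant, and then take $\theta$ small. Since the maps $T_j$ are invertible, the conclusion of Lemma~\ref{l.step} implies $|G_{j+1}|\geq c|G_j|$, with $c$ independent of $C_5$. Hence $\|\nabla u^y-G_{j+1}\|_{\uL^2(y+Q_{j+1})}\leq\iota|G_{j+1}|$. We may thus iterate the lemma as long as $|G_j|\leq\delta_1$.

Write $\sigma:=\xi_{12}+\xi_{21}$. For even $j$, the map $T_j$ fixes $\xi_{12},\xi_{22}$ and doubles $\xi_{11},\sigma$. The map $T_{j+1}$ fixes $\xi_{11},\xi_{21}$ and halves $\xi_{22},\sigma$. Their composition is
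\[
(\xi_{11},\xi_{22},\sigma,\xi_{21})\mapsto(2\xi_{11},\tfrac12\xi_{22},\sigma,\xi_{21}+\sigma).
\]
It doubles $\xi_{11}$, and multiplies $\nu(\xi):=|\xi_{22}|+|\sigma|+\frac12|\xi_{21}|$ by at most $\frac32$. For small $\theta$, induction over the even indices therefore gives
\[
\nu(G_j)\leq(G_j)_{11},\qquad\tfrac74(G_j)_{11}\leq(G_{j+2})_{11}\leq\tfrac94(G_j)_{11},
\]
for as long as the iteration runs.

Let $\delta_2:=\delta_1/C$ with $C$ large, and let $\lambda<\delta_2$. Take $J$ to be the smallest even integer with $(7/4)^{J/2}\lambda\geq\delta_2$. The iteration runs until the first even $j\leq J$ with $(G_j)_{11}\geq\delta_2$, and at this index $|G_j|\leq C\delta_2$. On at least half of $y+Q_j$ we have
\[
|\nabla u^y-G_j|\leq2\iota|G_j|\leq\tfrac14\delta_2,
\]
provided that $\theta$ is small. The entries of a rotation are at most one, so on this set $\dist(I+\nabla u^y,SO(2))\geq\frac34\delta_2$. We now fix $\theta$ and put $\delta:=\delta_2/4$. Neither depends on $\lambda$.

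\emph{Step 3.} We count the patterns. The field $k^y$ has the law of $k$ conditioned to realize the pattern at $y$. This event has probability at least $\theta^{Cr_0^2}$. By Step~2,
\[
\E|\mathcal B\cap(y+Q_0)|\geq\theta^{Cr_0^2}\,\P[\text{\eqref{e.start} holds}].
\]
Each point lies in at most $Cr_0^2$ of the squares $y+Q_0$. Summing over $y$ and using Step~1, we get
\[
\E|\mathcal B|\geq cr_0^{-2}\theta^{Cr_0^2}|\cu_n|
\]
for large $n$. Since $r_0=r_*\theta^{-J}$ and $J\leq C|\log\lambda|$, the length $r_0$ is bounded by a fixed power of $1/\lambda$ for small $\lambda$. The theorem follows from \eqref{e.gap}.
\end{proof}

\appendix

\section{Deterministic estimates}

We used two classical interior estimates for systems \cite{Gi}. If $\a$ is uniformly elliptic and bounded in $C^{0,\beta}$, and $\nabla\cdot(\a\nabla u+f)=0$ in $(-2,2)^d$, then
\begin{equation}\label{e.schauder}
\|\nabla u\|_{C^{0,\beta}([-1,1]^d)}\leq C\big(\|\nabla u\|_{L^2((-2,2)^d)}+\|f\|_{C^{0,\beta}([-2,2]^d)}\big).
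\end{equation}
If $|DV(x,\xi)|\leq C|\xi|$ and $DV(x,\xi)\cdot\xi\geq c|\xi|^2$, and $\nabla\cdot DV(x,\nabla u)=0$ in $Q=(-1,1)^d$, then for some $\epsilon(d,c,C)>0$,
\begin{equation}\label{e.meyers}
\|\nabla u\|_{L^{2+2\epsilon}(\frac12Q)}\leq C\|\nabla u\|_{L^2(Q)}.
\end{equation}

The next statement is the Lipschitz truncation lemma of \cite{AF,DMS}, combined with the weak-type bound for the maximal function.

\begin{lemma}\label{l.trunc}
There is $C_d<\infty$ such that, for every cube $\cu$, every $w\in H^1_0(\cu;\R^d)$ and every $\tau>0$, there is $v\in W^{1,\infty}_0(\cu;\R^d)$ with
\[
|\nabla v|\leq C_d\tau,\qquad|\{\nabla v\neq\nabla w\}|\leq C_d\tau^{-2}\int_{\{|\nabla w|>\tau\}}|\nabla w|^2.
\]
\end{lemma}

The regularity of laminates goes back to \cite{CKV}.

\begin{lemma}\label{l.lam}
Let $\mathbf b=\mathbf b(x_1)$ be bounded and uniformly elliptic, and let $\nabla\cdot\mathbf b\nabla v=0$ in $Q'=(-\frac12,\frac12)^2$. Then $|\nabla v|\leq C\|\nabla v\|_{L^2(Q')}$ in $\frac12Q'$. The same bound holds for the Lipschitz constant of $\nabla v$ on the intersection of $\frac12Q'$ with any vertical strip on which $\mathbf b$ is constant. The constant depends only on the ellipticity bounds.
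\end{lemma}

\begin{proof}
Every $\partial_2^jv$ solves the same system, so Caccioppoli's inequality bounds it in $H^1_{\mathrm{loc}}$. The traction $t:=(\mathbf b\nabla v)e_1$ satisfies $\partial_1t=-(\mathbf b\nabla\partial_2v)e_2$, so every $\partial_2^jt$ is also bounded in $H^1_{\mathrm{loc}}$. By the Sobolev inequality in each variable, all the functions $\partial_2^{j+1}v$ and $\partial_2^jt$ are locally bounded.

By ellipticity, $\nabla v$ is a linear function of $(t,\partial_2v)$, with bounded coefficients determined by $\mathbf b(x_1)$. Hence $\nabla v$ and $\nabla\partial_2v$ are locally bounded, and then so is $\partial_1t$. Thus $(t,\partial_2v)$ is locally Lipschitz, which proves both claims.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AF} E.~Acerbi and N.~Fusco. An approximation lemma for $W^{1,p}$ functions. In \emph{Material instabilities in continuum mechanics}. Oxford Univ. Press, 1988.

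\bibitem{AD} S.~Armstrong and J.-P. Daniel. Calder\'on-Zygmund estimates for stochastic homogenization. \emph{J. Funct. Anal.} 270, 2016.

\bibitem{AFK} S.~Armstrong, S.~J. Ferguson and T.~Kuusi. Higher-order linearization and regularity in nonlinear homogenization. arXiv:1910.03987, 2019.

\bibitem{AKM} S.~Armstrong, T.~Kuusi and J.-C. Mourrat. \emph{Quantitative stochastic homogenization and large-scale regularity}. Springer, 2019.

\bibitem{AS} S.~Armstrong and C.~K. Smart. Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49, 2016.

\bibitem{Br} A.~Braides. Homogenization of some almost periodic coercive functional. \emph{Rend. Accad. Naz. Sci. XL} 9, 1985.

\bibitem{CKV} M.~Chipot, D.~Kinderlehrer and G.~Vergara-Caffarelli. Smoothness of linear laminates. \emph{Arch. Ration. Mech. Anal.} 96, 1986.

\bibitem{CDKM} S.~Conti, G.~Dolzmann, B.~Kirchheim and S.~M\"uller. Sufficient conditions for the validity of the Cauchy-Born rule close to $SO(n)$. \emph{J. Eur. Math. Soc.} 8, 2006.

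\bibitem{DMS} L.~Diening, J.~M\'alek and M.~Steinhauer. On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications. \emph{ESAIM Control Optim. Calc. Var.} 14, 2008.

\bibitem{DO} M.~Duerinckx and F.~Otto. Higher-order pathwise theory of fluctuations in stochastic homogenization. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8, 2020.

\bibitem{Fa} D.~Faraco. Milton's conjecture on the regularity of solutions to isotropic equations. \emph{Ann. Inst. H. Poincar\'e C} 20, 2003.

\bibitem{FT} G.~Friesecke and F.~Theil. Validity and failure of the Cauchy-Born hypothesis in a two-dimensional mass-spring lattice. \emph{J. Nonlinear Sci.} 12, 2002.

\bibitem{GMT} G.~Geymonat, S.~M\"uller and N.~Triantafyllidis. Homogenization of nonlinearly elastic materials, microscopic bifurcation and macroscopic loss of rank-one convexity. \emph{Arch. Ration. Mech. Anal.} 122, 1993.

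\bibitem{Gi} M.~Giaquinta. \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}. Princeton Univ. Press, 1983.

\bibitem{GN} A.~Gloria and S.~Neukamm. Commutability of homogenization and linearization at identity in finite elasticity and applications. \emph{Ann. Inst. H. Poincar\'e C} 28, 2011.

\bibitem{GNO} A.~Gloria, S.~Neukamm and F.~Otto. A regularity theory for random elliptic operators. \emph{Milan J. Math.} 88, 2020.

\bibitem{GO} A.~Gloria and F.~Otto. The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations. arXiv:1510.08290, 2015.

\bibitem{JKO} V.~V. Jikov, S.~M. Kozlov and O.~A. Oleinik. \emph{Homogenization of differential operators and integral functionals}. Springer, 1994.

\bibitem{JO} M.~Josien and F.~Otto. The annealed Calder\'on-Zygmund estimate as convenient tool in quantitative stochastic homogenization. \emph{J. Funct. Anal.} 283, 2022.

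\bibitem{MM} K.~Messaoudi and G.~Michaille. Stochastic homogenization of nonconvex integral functionals. \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 28, 1994.

\bibitem{Mu} S.~M\"uller. Homogenization of nonconvex integral functionals and cellular elastic materials. \emph{Arch. Ration. Mech. Anal.} 99, 1987.

\bibitem{MN} S.~M\"uller and S.~Neukamm. On the commutability of homogenization and linearization in finite elasticity. \emph{Arch. Ration. Mech. Anal.} 201, 2011.

\bibitem{NS1} S.~Neukamm and M.~Sch\"affner. Quantitative homogenization in nonlinear elasticity for small loads. \emph{Arch. Ration. Mech. Anal.} 230, 2018.

\bibitem{NS2} S.~Neukamm and M.~Sch\"affner. Lipschitz estimates and existence of correctors for nonlinearly elastic, periodic composites subject to small strains. \emph{Calc. Var. Partial Differential Equations} 58, 2019.

\bibitem{NSV} S.~Neukamm, M.~Sch\"affner and M.~Varga. Quantitative stochastic homogenization of nonlinearly elastic, random laminates. arXiv preprint, 2021.

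\end{thebibliography}

\end{document}
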